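\documentclass[runningheads,11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,booktabs}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ldet}{ldet}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\one}{\mathbf{e}}
\newcommand{\fW}{f_{\mathrm W}}
\newcommand{\zW}{z_{\mathrm W}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Weighted Scaling for the Constrained\\ Maximum-Entropy Sampling Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Weighted Scaling for MESP}
\institute{}
\maketitle

\begin{abstract}
Generalized scaling, and its recent extension to double scaling, strengthen the leading relaxations of the constrained maximum-entropy sampling problem. We introduce a family of concave relaxations indexed by a scaling vector and a weight $t\in[0,1]$, and we prove that the bound is jointly convex in $t$ and the logarithm of the scaling vector. The family dominates the double-scaled linx bound, the scaled factorization bound, its complement, and all of their mixtures. With $m$ side constraints, its best member is found by convex minimization over only $m+1$ parameters. We also give a parameter-free bound that dominates every scaled BQP bound. On explicit instances of order $n$, our weighted bound is exact, while every mixture of these earlier scaled bounds has a gap linear in $n$.
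\keywords{nonlinear $0/1$-optimization \and convex relaxation \and maximum-entropy sampling}
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a positive semidefinite matrix $C$ indexed by $N:=\{1,\ldots,n\}$, an integer $0<s<n$, and data $A\in\mathbb R^{m\times n}$, $b\in\mathbb R^m$. The \emph{constrained maximum-entropy sampling problem} is
\begin{equation}\tag{CMESP}
z:=\max\left\{\ldet C[S(x),S(x)] ~:~ \one^\top x=s,~ x\in\{0,1\}^n,~ Ax\le b\right\}.
\end{equation}
Here $S(x):=\{i:x_i=1\}$, and $\ldet$ is the log-determinant. We assume that $z>-\infty$, so $\rank(C)\ge s$. Without the side constraints $Ax\le b$, the problem is called MESP. It asks for the most informative $s$ components of a Gaussian vector with covariance $C$ \cite{SW}. See \cite{FLbook} for applications.

MESP is NP-hard, and exact algorithms rely on branch-and-bound \cite{KLQ,Lee}. The main upper bounds come from concave maximization: the NLP bound \cite{AFLW}, the BQP bound \cite{BQP}, the linx bound \cite{linx}, and the factorization bound \cite{Nik,LX,Fact} with its augmented form \cite{Li}. For invertible $C$, a \emph{complementary} bound is obtained by bounding the instance $(C^{-1},n-s)$ in the variables $\one-x$ and adding $\ldet C$. A \emph{mixture} of relaxations maximizes a convex combination of their objectives \cite{mix}.

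Chen, Fampa and Lee \cite{CFL} introduced scaling by a positive vector. They proved that the scaled BQP and linx bounds are valid, have concave objectives, and are convex in the logarithm of that vector. Shen and K{\i}l{\i}n\c{c}-Karzan \cite{SKK} strengthened linx further by using two scaling vectors, and retained the convex-concave structure. They also proved convexity for the scaled factorization bound, and showed that scaling does not improve that bound for MESP. Their work is the closest to ours. For a related extension to a more general problem, see \cite{PAFL}.

\subsubsection{Terminology.}
A \emph{scaling vector} is any $\Upsilon=(\gamma_1,\ldots,\gamma_n)^\top\in\mathbb R^n_{++}$. As in \cite{CFL}, a bound that uses one is \emph{g-scaled}. As in \cite{SKK}, the linx bound with two is \emph{double-scaled}. We call $t\in[0,1]$ the \emph{weight}. A bound is \emph{exact} if it equals $z$.

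\subsubsection{Organization and contributions.}
In \S\ref{sec:W}, we define the weighted bound and prove our main result: validity, concavity, and joint convexity in $(\log\Upsilon,t)$. We also show that it suffices to take $\log\Upsilon=-A^\top\pi$ with $\pi\ge0$. In \S\ref{sec:compare}, we show that the weighted bound dominates every mixture of the double-scaled linx bound and the two g-scaled factorization bounds. In \S\ref{sec:bqp}, we give a parameter-free bound that dominates the BQP bound for all g-scalings. In \S\ref{sec:num}, we show that the weighted bound is strictly better on explicit instances, and that no weight in $(0,1)$ can be omitted. We conclude in \S\ref{sec:conc}, and \S\ref{sec:proofs} contains complete proofs.

\subsubsection{Notation.}
We write $\one$ for an all-ones vector, $\one_i$ for a unit vector, and $\circ$ for the entrywise product. On vectors, $\log$, $\exp$, powers and quotients act entrywise. We set $\log0=-\infty$ and $0\cdot(-\infty)=0$. The vector $\lambda(M)$ lists the eigenvalues of $M$ in nonincreasing order. Let
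\[
\Delta:=\{x\in[0,1]^n:\one^\top x=s\},\qquad \Delta^\circ:=\Delta\cap(0,1)^n,\qquad x^\epsilon:=(1-\epsilon)x+\epsilon\tfrac sn\one .
\]
For $u\in\mathbb R^n$, let $C_u:=\Diag(\exp(u/2))\,C\,\Diag(\exp(u/2))$. We abbreviate ``upper semicontinuous'' to ``usc''.

\section{Weighted bound}\label{sec:W}

For $t\in[0,1]$, $q\in[0,1]^n$ and $\lambda\in\mathbb R^n_+$, define
\begin{align}
\eta_t(q)&:=-(1-t)\sum_{\ell=1}^n q_\ell\log q_\ell-t\sum_{\ell=1}^n(1-q_\ell)\log(1-q_\ell),\notag\\
\phi_{s,t}(\lambda)&:=\max\left\{q^\top\log\lambda+\eta_t(q) ~:~ q\in\Delta\right\}.\label{eq:phi}
\end{align}
For $x\in\Delta^\circ$, put
\begin{align*}
u(x)&:=\log\Upsilon+(1-t)\log x-t\log(\one-x),\\
\fW(x;\Upsilon,t)&:=\phi_{s,t}\bigl(\lambda(C_{u(x)})\bigr)+t\sum_{i=1}^n\log(1-x_i)-x^\top\log\Upsilon .
\end{align*}
For the other points of $\Delta$, put $\fW(x;\Upsilon,t):=\lim_{\epsilon\downarrow0}\fW(x^\epsilon;\Upsilon,t)$. We will see that this limit exists in $[-\infty,\infty)$. The \emph{weighted bound} is
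\begin{equation}\tag{W}
\zW(\Upsilon,t):=\max\left\{\fW(x;\Upsilon,t) ~:~ x\in\Delta,~ Ax\le b\right\}.
\end{equation}
This relaxation has the same variables and constraints as linx. Evaluating its objective on $\Delta^\circ$ takes one eigenvalue computation and the solution of \eqref{eq:phi}, a separable concave problem with one linear equation.

\begin{thm}\label{thm:main}
For all $\Upsilon\in\mathbb R^n_{++}$ and $t\in[0,1]$:
\begin{itemize}
\item[\ref{thm:main}.i.] $z\le\zW(\Upsilon,t)$;
\item[\ref{thm:main}.ii.] $\fW(\cdot\,;\Upsilon,t)$ is concave and usc on $\Delta$;
\item[\ref{thm:main}.iii.] $\zW(\Upsilon,t)$, and $\fW(x;\Upsilon,t)$ for each $x\in\Delta$, are jointly convex in $(\log\Upsilon,t)$.
\end{itemize}
\end{thm}

\noindent At $t=0$, $\fW$ is the g-scaled factorization objective (see \S\ref{sec:compare}). In that case, Thm.~\ref{thm:main}.\emph{i--ii} are in \cite{Nik,CFL} and Thm.~\ref{thm:main}.\emph{iii} is in \cite{SKK}. The case $t=1$ is its complement. For $0<t<1$, the main difficulty is Thm.~\ref{thm:main}.\emph{ii}. The earlier objectives are concave functions of a matrix that is affine in $x$, and $C_{u(x)}$ is not affine. We bound the Hessian term by term in an eigenbasis of $C_{u(x)}$, which reduces concavity to the convexity of $\artanh$ on $[0,1)$.

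\begin{thm}\label{thm:scale}
For all $t\in[0,1]$:
\begin{itemize}
\item[\ref{thm:scale}.i.] for MESP, $\zW(\one,t)\le\zW(\Upsilon,t)$ for every $\Upsilon\in\mathbb R^n_{++}$;
\item[\ref{thm:scale}.ii.] for CMESP, $\displaystyle\inf_{\Upsilon\in\mathbb R^n_{++}}\zW(\Upsilon,t)=\inf_{\pi\in\mathbb R^m_+}\zW\bigl(\exp(-A^\top\pi),t\bigr)$.
\end{itemize}
\end{thm}

\noindent The case $t=0$ of Thm.~\ref{thm:scale}.\emph{i} was posed as a question in \cite{CFL} and proved in \cite{SKK}. Thm.~\ref{thm:scale}.\emph{ii} shows that the scaling vector only needs to carry Lagrange multipliers for the side constraints. By Thm.~\ref{thm:main}.\emph{iii}, finding the best weighted bound is therefore a convex problem in the $m+1$ parameters $(\pi,t)$. For MESP, it is a convex problem in $t$ alone.

\section{linx and factorization bounds}\label{sec:compare}

For $\alpha,\beta\in\mathbb R^n_{++}$, the double-scaled linx objective of \cite{SKK} is, in our sign convention,
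\[
f_{\rm linx}(x;\alpha,\beta):=\tfrac12\ldet\bigl(C\Diag(\alpha\circ x)C+\Diag(\beta\circ(\one-x))\bigr)-\tfrac12x^\top\log\alpha-\tfrac12(\one-x)^\top\log\beta .
\]
The g-scaled linx objective of \cite{CFL} is the case $\alpha=\one$, $\beta=\Upsilon^{-2}$.

For nonincreasing $\lambda\in\mathbb R^n_+$, there is a unique integer $0\le\iota<s$ such that $\lambda_\iota>\nu\ge\lambda_{\iota+1}$, where $\nu:=\frac1{s-\iota}\sum_{\ell>\iota}\lambda_\ell$ and $\lambda_0:=\infty$ \cite[Lem.~14]{Nik}. Let $\phi_s(\lambda):=\sum_{\ell\le\iota}\log\lambda_\ell+(s-\iota)\log\nu$. With $C=FF^\top$ and $F\in\mathbb R^{n\times n}$, the g-scaled factorization objective is
\[
f_{\rm DDFact}(x;\Upsilon):=\phi_s\bigl(\lambda(F^\top\Diag(\Upsilon\circ x)F)\bigr)-x^\top\log\Upsilon .
\]
It is concave in $x$ \cite{Nik,CFL}. For $C\succ0$, we denote the complementary objective by $f_{\rm cDDFact}(x;\Upsilon)$.

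\begin{thm}\label{thm:compare}
For all $x\in\Delta$ and all scaling vectors:
\begin{itemize}
\item[\ref{thm:compare}.i.] $\fW(x;\Upsilon,0)=f_{\rm DDFact}(x;\Upsilon)$, and if $C\succ0$, then $\fW(x;\Upsilon,1)=f_{\rm cDDFact}(x;\Upsilon^{-1})$;
\item[\ref{thm:compare}.ii.] $\fW(x;\sqrt{\alpha/\beta},\frac12)\le f_{\rm linx}(x;\alpha,\beta)$;
\item[\ref{thm:compare}.iii.] if $w_1,w_2,w_3\ge0$ sum to $1$ (omit the third term if $C$ is singular), then
\[
\fW(x;\Upsilon,t)\le w_1f_{\rm DDFact}(x;\Upsilon_1)+w_2f_{\rm linx}(x;\alpha,\beta)+w_3f_{\rm cDDFact}(x;\Upsilon_3),
\]
where $t:=w_2/2+w_3$ and $\Upsilon:=\Upsilon_1^{w_1}\circ(\alpha/\beta)^{w_2/2}\circ\Upsilon_3^{-w_3}$;
\item[\ref{thm:compare}.iv.] for MESP with $C\succ0$, $\displaystyle\max_{x\in\Delta}\,\inf_{\alpha,\beta}f_{\rm linx}(x;\alpha,\beta)=\zW(\one,\tfrac12)$.
\end{itemize}
\end{thm}

\noindent Thm.~\ref{thm:compare}.\emph{iv} computes the optimally double-scaled linx bound for MESP with no search over scalings. So the three established bounds are the values at $0$, $\frac12$ and $1$ of the convex function $t\mapsto\zW(\one,t)$. It was proved in \cite{SKK} that double-scaled linx dominates the average of the two g-scaled factorization bounds. For MESP, this is the midpoint inequality for that function.

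\section{BQP bound}\label{sec:bqp}

Let $\mathcal P$ be the set of pairs $(x,X)$ with $X\succeq xx^\top$, $\diag(X)=x$, $\one^\top x=s$, $X\one=sx$ and $Ax\le b$. The g-scaled BQP bound $z_{\rm BQP}(\Upsilon)$ is the maximum over $\mathcal P$ of
\[
f_{\rm BQP}(x,X;\Upsilon):=\ldet\bigl(\Diag(\Upsilon)(C\circ X)\Diag(\Upsilon)+\Diag(\one-x)\bigr)-2x^\top\log\Upsilon .
\]
For $M\succeq0$ and an ordering $\omega$ of $N$, the Cholesky pivots of $M$ are
\[
d^\omega_j(M):=\min\left\{v^\top Mv ~:~ v_j=1,~ v_i=0\text{ for all $i$ after $j$ in }\omega\right\}.
\]
Their product is $\det M$. We define the \emph{pivot bound} $z_{\rm piv}$ as the maximum over $\mathcal P$ of
\[
f_{\rm piv}(x,X):=\min_\omega\sum_{j:\,x_j>0}x_j\log\frac{d_j^\omega(C\circ X)}{x_j}.
\]

\begin{thm}\label{thm:piv}
The pivot bound has the following properties:
\begin{itemize}
\item[\ref{thm:piv}.i.] $z\le z_{\rm piv}$;
\item[\ref{thm:piv}.ii.] $f_{\rm piv}$ is concave and usc on $\mathcal P$, and any ordering along which $x$ is nondecreasing attains the minimum;
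\item[\ref{thm:piv}.iii.] $f_{\rm piv}(x,X)\le f_{\rm BQP}(x,X;\Upsilon)$ for all $(x,X)\in\mathcal P$ and all $\Upsilon\in\mathbb R^n_{++}$.
\end{itemize}
\end{thm}

\noindent The BQP relaxation is due to \cite{BQP}. Its g-scaling, and the convexity of $f_{\rm BQP}$ in $\log\Upsilon$, are due to \cite{CFL}. Thm.~\ref{thm:piv} replaces the optimization over $\Upsilon$ by a single concave maximization, whose objective costs one sort and one Cholesky factorization. The sorting rule is an instance of Edmonds' greedy algorithm \cite{Edm}.

\section{Numerical results}\label{sec:num}

We give instances on which the bounds can be compared by hand. We have not run experiments on the benchmark matrices.

For comparison, we also consider the augmented factorization bound of \cite{Li}. For $0\le\theta\le\lambda_n(C)$, write $C-\theta I=F_\theta F_\theta^\top$ with $F_\theta$ square. This bound maximizes $\phi_s\bigl(\lambda(F_\theta^\top\Diag(x)F_\theta)+\theta(\one_1+\cdots+\one_s)\bigr)$ over $\Delta$.

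\begin{thm}\label{thm:exact}
Let $0<\tau<1$, and let $R\in\mathbb R^{s\times s}$ have singular values $\sigma_1,\ldots,\sigma_s<1$. Consider MESP with $n=2s$ and
\[
C:=(I+E)(I-E^2)^{-\tau},\qquad E:=\begin{pmatrix}0&R\\R^\top&0\end{pmatrix}.
\]
\begin{itemize}
\item[\ref{thm:exact}.i.] $\zW(\one,\tau)=z=-\tau\ldet(I-RR^\top)$.
\item[\ref{thm:exact}.ii.] If the $\sigma_j$ are not all equal, then $\inf_\Upsilon\zW(\Upsilon,t)>z$ for every $t\ne\tau$.
\item[\ref{thm:exact}.iii.] If the $\sigma_j$ take at least three values, then the augmented factorization bound and its complement both exceed $z$.
\end{itemize}
\end{thm}

\noindent Thus each weight in $(0,1)$ is, on some instance, the only weight that gives an exact bound. If $\tau\ne\frac12$ and the $\sigma_j$ are not all equal, then by Thm.~\ref{thm:compare} no scaling makes linx or either factorization bound exact.

The advantage persists under mixing, and it grows linearly in $n$. Let $C$ be the direct sum of $k$ copies of
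\[
C_0:=\frac18\begin{pmatrix}9&1&4&4\\1&9&4&4\\4&4&9&1\\4&4&1&9\end{pmatrix},\qquad n=4k,\qquad s=2k .
\]
Up to a permutation, this is the instance of Thm.~\ref{thm:exact} in which $R$ is a direct sum of $2\times2$ blocks $\frac25\one\one^\top$, and $\tau=\log(5/4)/\log(25/9)\approx0.218$. So $\zW(\one,\tau)=z=k\log\frac54$.

Table~\ref{tab} gives lower bounds on the amount by which the earlier scaled objectives exceed $z$. They hold at one common feasible point and for all scalings. Hence every mixture of these five relaxations has a gap of at least $0.0062k>n/650$.

\begin{table}[ht]
\centering
\begin{tabular}{l@{\qquad}r}
\toprule
Relaxation & Gap divided by $k$\\
\midrule
double-scaled linx & $\ge0.0109$\\
g-scaled factorization & $\ge0.0124$\\
g-scaled complementary factorization & $\ge0.0953$\\
g-scaled BQP & $\ge0.0062$\\
g-scaled complementary BQP & $\ge0.0791$\\
weighted, $t=\tau$ & $0$\\
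\bottomrule
\end{tabular}
\medskip
\caption{Gaps for the direct sum of $k$ copies of $C_0$. Here the $\sigma_j$ take only two values, so Thm.~\ref{thm:exact}.\emph{iii} does not apply.}\label{tab}
\end{table}

The improvement in Thm.~\ref{thm:piv} can also be strict. For MESP with $n=3$, $s=2$ and $C=I+\one\one^\top$, we have
\begin{equation}\label{eq:pivex}
z_{\rm piv}=\tfrac23\log\tfrac{27}4<1.274,\qquad\text{whereas}\qquad z_{\rm BQP}(\Upsilon)>1.307\ \text{ for all }\Upsilon .
\end{equation}

\section{Conclusion}\label{sec:conc}

Each of the three g-scaled bounds of \cite{CFL}, and the double-scaled bound of \cite{SKK}, is dominated by a concave relaxation that needs at most $m+1$ parameters. We do not claim that the new bounds dominate the NLP bound or the augmented factorization bound, although they can be mixed with both. It would be interesting to build the shift $\theta$ of \cite{Li} into the weighted family. The size of the gain on benchmark instances, and its effect on variable fixing within branch-and-bound, remain to be measured.

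\section{Appendix: Proofs}\label{sec:proofs}

Put $G(u,t):=\phi_{s,t}(\lambda(C_u))$. The function $\phi_{s,t}$ is nondecreasing. It is also usc on $\mathbb R^n_+$, because the maximand in \eqref{eq:phi} is usc in $(q,\lambda)$ and $\Delta$ is compact.

\begin{lem}\label{lem:G}
The function $G$ is finite, continuous and jointly convex on $\mathbb R^n\times[0,1]$. Every subgradient of $G(\cdot,t)$ lies in $\Delta$. If $|S|=s$, then $G(u,t)\ge\ldet C[S,S]+\sum_{i\in S}u_i$.
\end{lem}

\begin{proof}
Let $r:=\rank(C)$. For $k\le r$, let $L_k(u):=\sum_{\ell\le k}\log\lambda_\ell(C_u)$, and let $K$ be the $k$-th compound matrix of $C^{1/2}$. The matrix $C_u$ has the same eigenvalues as $C^{1/2}\Diag(\exp u)C^{1/2}$. Taking $k$-th compounds gives
\[
L_k(u)=\log\max_{\|v\|=1}\ \sum_{|T|=k}\exp\Bigl(\sum_{i\in T}u_i\Bigr)(Kv)_T^2 .
\]
So $L_k$ is convex, and $0\le L_k(u+c\one_i)-L_k(u)\le c$ for $c\ge0$.

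Because $\eta_t$ is symmetric, we may restrict \eqref{eq:phi} to nonincreasing $q$ with $q_\ell=0$ for $\ell>r$. Such $q$ exist, since $r\ge s$. With $q_{n+1}:=0$,
\[
G(u,t)=\max_q\Bigl\{\sum_{k\le r}(q_k-q_{k+1})L_k(u)+\eta_t(q)\Bigr\}.
\]
The coefficients $q_k-q_{k+1}$ are nonnegative, and $\eta_t$ is affine in $t$. Hence $G$ is finite and jointly convex. It is continuous because also $|G(u,t)-G(u,t')|\le n|t-t'|$.

The coefficients sum to $q_1\le1$, so $0\le G(u+c\one_i,t)-G(u,t)\le c$ for $c\ge0$. Moreover, $G(u+c\one,t)=G(u,t)+cs$ for all real $c$. These two facts put every subgradient in $\Delta$.

Finally, $q=\one_1+\cdots+\one_s$ gives $G(u,t)\ge L_s(u)$, and $L_s(u)\ge\ldet C_u[S,S]$ by interlacing. \qed
\end{proof}

\begin{lem}\label{lem:concave}
The function $\fW(\cdot\,;\Upsilon,t)$ is concave on $\Delta^\circ$.
\end{lem}

\begin{proof}
Until Step 5, assume that $C\succ0$ and $0<t<1$.

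\smallskip\noindent\emph{Step 1: removing the constraint $\one^\top q=s$.}
For scalar $q\in(0,1)$, let
\[
Y(q):=q^{1-t}(1-q)^{-t},\qquad \mu(q):=(\log Y)'(q)=\frac{1-t}q+\frac t{1-q}>0 .
\]
Then $Y$ maps $(0,1)$ onto $(0,\infty)$ and has a smooth increasing inverse $\psi$. For scalar $\lambda>0$, let
\[
g(\lambda):=\max_{0\le q\le1}\bigl\{q\log\lambda-(1-t)q\log q-t(1-q)\log(1-q)+(1-2t)q\bigr\}.
\]
The maximand is concave in $q$, with derivative $\log\lambda-\log Y(q)$. So the maximizer is $\psi(\lambda)$, and $g'(\lambda)=\psi(\lambda)/\lambda$. For $\lambda\in\mathbb R^n_{++}$, it follows that
\begin{equation}\label{eq:dual}
\phi_{s,t}(\lambda)=\min_{c>0}\Bigl\{\sum_\ell g(c\lambda_\ell)-s\log c\Bigr\}-(1-2t)s .
\end{equation}
Indeed, ``$\le$'' holds for every $c$, and equality holds for the $c$ with $\sum_\ell\psi(c\lambda_\ell)=s$.

For $x\in(0,1)^n$, define $h_\Upsilon(x):=\tr g(C_{u(x)})+t\sum_i\log(1-x_i)$. On $\Delta^\circ$ we then have
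\begin{equation}\label{eq:h}
\fW(x;\Upsilon,t)=\min_{c>0}\bigl\{h_{c\Upsilon}(x)-s\log c\bigr\}-(1-2t)s-x^\top\log\Upsilon .
\end{equation}
So it suffices to show that $h_\Upsilon$ is concave for every $\Upsilon$.

\smallskip\noindent\emph{Step 2: derivatives.}
Let $H(u):=\tr g(C_u)$ and $Q:=\psi(C_u)$. The derivative of $C_u$ in direction $w$ is $\frac12\bigl(\Diag(w)C_u+C_u\Diag(w)\bigr)$. Therefore $\nabla H(u)=p:=\diag(Q)$, and
\begin{equation}\label{eq:grad}
\frac{\partial h_\Upsilon}{\partial x_i}=(1-t)\frac{p_i}{x_i}-t\,\frac{1-p_i}{1-x_i}.
\end{equation}

Write $C_u=V\Diag(\lambda)V^\top$ with $V$ orthogonal, and let $q_k:=\psi(\lambda_k)$. For $w\in\mathbb R^n$, let $\widetilde w:=V^\top\Diag(w)V$. By the Daleckii--Krein formula \cite[Thm.~V.3.3]{Bhatia}, the derivative of $\psi$ at $C_u$ acts in this basis by entrywise multiplication with the divided differences of $\psi$. Hence
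\[
w^\top\nabla^2H(u)\,w=\sum_{k,l}\kappa_{kl}\,\widetilde w_{kl}^2,\qquad
\kappa_{kl}:=\frac{q_k-q_l}{\lambda_k-\lambda_l}\cdot\frac{\lambda_k+\lambda_l}2 .
\]
When $\lambda_k=\lambda_l$, this means $\kappa_{kl}=\lambda_k\psi'(\lambda_k)=1/\mu(q_k)$.

Fix a direction $d$, and put $\xi:=d/x$ and $\zeta:=d/(\one-x)$. Along $d$, the first derivative of $u(x)$ is $w:=(1-t)\xi+t\zeta$, and the second is $-(1-t)\xi^2+t\zeta^2$. So
\[
d^\top\nabla^2h_\Upsilon(x)\,d=w^\top\nabla^2H(u)\,w-(1-t)\sum_ip_i\xi_i^2-t\sum_i(1-p_i)\zeta_i^2 .
\]
Put $\bar q_{kl}:=(q_k+q_l)/2$. Since $\widetilde\xi$ is symmetric,
\[
\sum_ip_i\xi_i^2=\tr\bigl(Q\Diag(\xi)^2\bigr)=\sum_{k,l}\bar q_{kl}\,\widetilde\xi_{kl}^2 .
\]
In the same way, $\sum_i(1-p_i)\zeta_i^2=\sum_{k,l}(1-\bar q_{kl})\widetilde\zeta_{kl}^2$. We obtain
\begin{equation}\label{eq:hess}
d^\top\nabla^2h_\Upsilon(x)\,d=\sum_{k,l}\Bigl[\kappa_{kl}\,\widetilde w_{kl}^2-(1-t)\bar q_{kl}\,\widetilde\xi_{kl}^2-t(1-\bar q_{kl})\widetilde\zeta_{kl}^2\Bigr].
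\end{equation}

\smallskip\noindent\emph{Step 3: the inequality $\kappa_{kl}\le1/\mu(\bar q_{kl})$.}
Equality holds if $\lambda_k=\lambda_l$. By symmetry, suppose that $\lambda_k>\lambda_l$. Let $\bar q:=\bar q_{kl}$ and $\delta:=(q_k-q_l)/2$, so that $0<\delta<\min\{\bar q,1-\bar q\}$. Recall that $\artanh y=\frac12\log\frac{1+y}{1-y}$ is increasing and convex on $[0,1)$. Using $\lambda_k=Y(q_k)$ and $\lambda_l=Y(q_l)$, we get
\begin{align*}
\artanh\frac{\lambda_k-\lambda_l}{\lambda_k+\lambda_l}
&=\frac12\log\frac{\lambda_k}{\lambda_l}
=\frac{1-t}2\log\frac{q_k}{q_l}+\frac t2\log\frac{1-q_l}{1-q_k}\\
&=(1-t)\artanh\frac\delta{\bar q}+t\artanh\frac\delta{1-\bar q}
~\ge~\artanh\bigl(\delta\,\mu(\bar q)\bigr).
\end{align*}
Thus $\delta/\kappa_{kl}=(\lambda_k-\lambda_l)/(\lambda_k+\lambda_l)\ge\delta\,\mu(\bar q)$, as claimed.

\smallskip\noindent\emph{Step 4: the sign of the Hessian.}
We have $\widetilde w_{kl}=(1-t)\widetilde\xi_{kl}+t\widetilde\zeta_{kl}$. By the Cauchy--Schwarz inequality,
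\[
\widetilde w_{kl}^2\le\mu(\bar q_{kl})\Bigl[(1-t)\bar q_{kl}\,\widetilde\xi_{kl}^2+t(1-\bar q_{kl})\widetilde\zeta_{kl}^2\Bigr].
\]
Together with Step 3, this shows that every term of \eqref{eq:hess} is nonpositive.

\smallskip\noindent\emph{Step 5: the remaining cases.}
Fix $x\in\Delta^\circ$. Because $\phi_{s,t}$ is nondecreasing and usc, the value of $\fW$ for $C+\epsilon I$ converges to its value for $C$ as $\epsilon\downarrow0$. By Lem.~\ref{lem:G}, $\fW$ is continuous in $t\in[0,1]$. Pointwise limits preserve concavity, so the lemma holds for singular $C$ and for $t\in\{0,1\}$. \qed
\end{proof}

A finite concave function on the relative interior $\Delta^\circ$ has a limit along each segment $x^\epsilon$, and these limits form its usc concave extension to $\Delta$ \cite[Thm.~7.5]{Rock}. So $\fW$ is well defined. Next, for $p\in\Delta$, let
\[
\Psi_t(p):=\inf_{u\in\mathbb R^n}\bigl\{G(u,t)-p^\top u\bigr\}-\eta_t(p)~\le~G(0,t).
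\]
Conjugates of this kind, with a generating polynomial in place of $\exp G$, appear in \cite{AOG,SV}.

\begin{lem}\label{lem:sandwich}
For all $x\in\Delta$, $\Upsilon\in\mathbb R^n_{++}$ and $t\in[0,1]$,
\[
\Psi_t(x)\le\fW(x;\Upsilon,t)\le\sup_{p\in\Delta}\bigl\{\Psi_t(p)+(p-x)^\top\log\Upsilon\bigr\}.
\]
\end{lem}

\begin{proof}
For $p\in\Delta$ and $x\in\Delta^\circ$, let
\[
D_t(p,x):=(1-t)\sum_ip_i\log\frac{p_i}{x_i}+t\sum_i(1-p_i)\log\frac{1-p_i}{1-x_i}.
\]
Since $\one^\top p=\one^\top x$, the log-sum inequality gives $D_t(p,x)\ge0$.

By definition, $G(u,t)\ge p^\top u+\eta_t(p)+\Psi_t(p)$. Equality holds when $p$ is a subgradient of $G(\cdot,t)$ at $u$, and such a $p$ lies in $\Delta$ by Lem.~\ref{lem:G}. Substituting $u=u(x)$ gives, for $x\in\Delta^\circ$,
\[
\fW(x;\Upsilon,t)=\max_{p\in\Delta}\bigl\{\Psi_t(p)+(p-x)^\top\log\Upsilon-D_t(p,x)\bigr\}.
\]
Now let $x\in\Delta$, and apply this identity at $x^\epsilon$. Dropping $D_t$ and letting $\epsilon\downarrow0$ gives the upper bound. Choosing $p=x$, and using $D_t(x,x^\epsilon)\to0$, gives the lower bound. \qed
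\end{proof}

\paragraph{Proof of Thm.~\ref{thm:main}.}
\begin{itemize}
\item[\ref{thm:main}.i:] Let $x$ be optimal for CMESP. Then $\eta_t(x)=0$, so Lem.~\ref{lem:G} gives $\Psi_t(x)\ge\ldet C[S(x),S(x)]=z$. Now apply Lem.~\ref{lem:sandwich}.
\item[\ref{thm:main}.ii:] This is Lem.~\ref{lem:concave} and the paragraph after it.
\item[\ref{thm:main}.iii:] For fixed $x\in\Delta^\circ$, the vector $u(x)$ and the last two terms of $\fW$ are affine in $(\log\Upsilon,t)$. So $\fW$ is convex in $(\log\Upsilon,t)$ by Lem.~\ref{lem:G}. The convexity inequality passes to the limits along $x^\epsilon$, and to the maximum over $x$. \qed
\end{itemize}

\paragraph{Proof of Thm.~\ref{thm:scale}.}
\begin{itemize}
\item[\ref{thm:scale}.i:] By Lem.~\ref{lem:sandwich}, $\zW(\one,t)\le\sup_\Delta\Psi_t\le\zW(\Upsilon,t)$.
\item[\ref{thm:scale}.ii:] Only ``$\ge$'' needs proof. Fix $\Upsilon$, and let $v(y):=\max\{\fW(p;\Upsilon,t):p\in\Delta,\ Ap\le b+y\}$. By Thm.~\ref{thm:main} and compactness, $v$ is concave, nondecreasing, usc, bounded above, and finite at $0$. So $v$ equals its biconjugate at $0$, which says that
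\[
\zW(\Upsilon,t)=\inf_{\pi\ge0}\ \max_{p\in\Delta}\bigl\{\fW(p;\Upsilon,t)+\pi^\top(b-Ap)\bigr\}.
\]
Let $\pi\ge0$, and let $x\in\Delta$ satisfy $Ax\le b$. The two halves of Lem.~\ref{lem:sandwich} give
\begin{align*}
\fW\bigl(x;\exp(-A^\top\pi),t\bigr)&\le\sup_{p\in\Delta}\bigl\{\Psi_t(p)+\pi^\top(Ax-Ap)\bigr\}\\
&\le\max_{p\in\Delta}\bigl\{\fW(p;\Upsilon,t)+\pi^\top(b-Ap)\bigr\}.
\end{align*}
Maximize over $x$, and take the infimum over $\pi$. \qed
\end{itemize}

\paragraph{Proof of Thm.~\ref{thm:compare}.}
\begin{itemize}
\item[\ref{thm:compare}.i:] We first check that $\phi_{s,0}=\phi_s$. If $\lambda$ has fewer than $s$ positive entries, both are $-\infty$. Otherwise, $q_\ell:=\min\{1,\lambda_\ell/\nu\}$ maximizes $q\log(\lambda_\ell/q)+(1-\log\nu)q$ over $[0,1]$, and these $q_\ell$ sum to $s$. So this $q$ is optimal in \eqref{eq:phi}, and its value is $\phi_s(\lambda)$.

At $t=0$, the matrix $C_{u(x)}$ has the same eigenvalues as $F^\top\Diag(\Upsilon\circ x)F$. This proves the first identity on $\Delta^\circ$. It extends to $\Delta$ because both sides are concave and usc.

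For $C\succ0$, the substitution $q\mapsto\one-q$ gives $\phi_{s,t}(\lambda)=\one^\top\log\lambda+\phi_{n-s,1-t}(\lambda^{-1})$. Also, $\ldet C_u=\ldet C+\one^\top u$ and $(C_u)^{-1}=(C^{-1})_{-u}$. It follows that $\fW(x;\Upsilon,t)-\ldet C$ is the weighted objective of the instance $(C^{-1},n-s)$ at $(\one-x;\Upsilon^{-1},1-t)$. Taking $t=1$ proves the second identity.

\item[\ref{thm:compare}.ii:] Since $f_{\rm linx}$ is usc, we may assume that $x\in\Delta^\circ$. Let $\Upsilon:=\sqrt{\alpha/\beta}$, $t:=\frac12$, and
\[
M:=\Diag(\beta\circ(\one-x))^{-1/2}\,C\,\Diag(\alpha\circ x)^{1/2}.
\]
Then
\begin{equation}\label{eq:linx}
f_{\rm linx}(x;\alpha,\beta)=\tfrac12\ldet(I+MM^\top)+\tfrac12\sum_i\log(1-x_i)-x^\top\log\Upsilon .
\end{equation}
The matrix $M$ is diagonally similar to $C_{u(x)}$. Let $\lambda$ be their common vector of eigenvalues. At $t=\frac12$ we have $g(y)=\frac12\log(1+y^2)$, also for $y=0$. Dropping the constraint $\one^\top q=s$ in \eqref{eq:phi} therefore gives $\phi_{s,1/2}(\lambda)\le\sum_\ell g(\lambda_\ell)$.

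Weyl's majorant theorem \cite[Thm.~II.3.6]{Bhatia} applies to any $g\ge0$ for which $g\circ\exp$ is convex and increasing. It says that the sum of $g$ over the moduli of the eigenvalues is at most its sum over the singular values. Hence $\sum_\ell g(\lambda_\ell)\le\frac12\ldet(I+MM^\top)$.

\item[\ref{thm:compare}.iii:] Combine the first two parts with Thm.~\ref{thm:main}.\emph{iii}.

\item[\ref{thm:compare}.iv:] Let $L(x):=\inf_{\alpha,\beta}f_{\rm linx}(x;\alpha,\beta)$, which is concave and usc. By part \emph{ii} and Lem.~\ref{lem:sandwich}, $L\ge\Psi_{1/2}$, and so $\max_\Delta L\ge\zW(\one,\frac12)$. Also, $L$ is finite on $\Delta$. Indeed, every point of $\Delta$ is a convex combination of $0/1$ points of $\Delta$, and at these $L$ equals the log-determinant of a principal submatrix of $C\succ0$.

For the reverse inequality, let $x\in\Delta^\circ$ and $c>0$, and let $u:=\frac12\log(x/(\one-x))$. Choose $\alpha:=c\exp(u)/x$ and $\beta:=c^{-1}\exp(-u)/(\one-x)$. Then $\sqrt{\alpha/\beta}=c\one$, and $M=cC_u$ is symmetric. By \eqref{eq:dual}, the minimum of \eqref{eq:linx} over $c$ is $\fW(x;\one,\frac12)$. Thus $L\le\zW(\one,\frac12)$ on $\Delta^\circ$. By concavity and finiteness, the same holds on $\Delta$. \qed
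\end{itemize}

\paragraph{Proof of Thm.~\ref{thm:piv}.}
\begin{itemize}
\item[\ref{thm:piv}.i:] Let $x$ be feasible for CMESP, and let $X:=xx^\top$. Then $(x,X)\in\mathcal P$, and $C\circ X$ is $C[S(x),S(x)]$ padded with zeros. In any ordering, the pivots indexed by $S(x)$ are pivots of that submatrix. So $f_{\rm piv}(x,X)=\ldet C[S(x),S(x)]$.

\item[\ref{thm:piv}.ii:] As a minimum of linear functions, $d_j^\omega$ is concave, usc and superadditive. The function $(y,d)\mapsto y\log(d/y)$, taken as $0$ at $y=0$, is concave and usc on $\mathbb R^2_+$ and nondecreasing in $d$. Hence $f_{\rm piv}$ is concave and usc.

Let $M\succ0$, and suppose that $i$ immediately follows $j$ in $\omega$. Exchanging them multiplies the pivot of $i$ by some $\rho\ge1$. It leaves the determinant and the pivots of all other indices unchanged, so it divides the pivot of $j$ by $\rho$. The sum $\sum_\ell x_\ell\log d^\omega_\ell(M)$ changes by $(x_i-x_j)\log\rho$. Therefore every nondecreasing ordering is optimal. For singular $M$, use $d_j^\omega(M+\epsilon I)\downarrow d_j^\omega(M)$.

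\item[\ref{thm:piv}.iii:] Fix $\omega$, and let $d_j:=d_j^\omega(C\circ X)$. On $\mathcal P$ we have $x\in[0,1]^n$. By superadditivity, the $j$-th pivot of the matrix in $f_{\rm BQP}$ is at least $\gamma_j^2d_j+1-x_j$. If $x_j>0$, concavity of the logarithm gives
\[
\log(\gamma_j^2d_j+1-x_j)\ge x_j\log(\gamma_j^2d_j/x_j).
\]
If $x_j=0$, the left side is nonnegative. Sum over $j$, and subtract $2x^\top\log\Upsilon$. \qed
\end{itemize}

\paragraph{Proof of Thm.~\ref{thm:exact}.}
Put $c_j:=(1-\sigma_j^2)^{-\tau}$ and $z_0:=\sum_j\log c_j$. The eigenvalues of $C$ are $c_j(1\pm\sigma_j)$. The leading $s\times s$ block of $C$ is $(I-RR^\top)^{-\tau}$, so $z\ge z_0$. For every $t$,
\[
\fW(\one/2;\one,t)=\phi_{s,t}(\lambda(C))-s\log2 .
\]
In \eqref{eq:phi}, assign $q_j^\pm:=(1\pm\sigma_j)/2$ to the eigenvalue $c_j(1\pm\sigma_j)$. This $q$ lies in $\Delta^\circ$, and its value is $z_0+s\log2$ for every $t$. The partial derivative of the maximand in $q_j^\pm$ is $(t-\tau)\log(1-\sigma_j^2)$ plus a term independent of $j$ and of the sign. So $q$ is optimal exactly when $t=\tau$ or all $\sigma_j$ are equal.
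\begin{itemize}
\item[\ref{thm:exact}.i:] Take $t=\tau$, $\Upsilon=\one$ and $x=\one/2$. By the above, $\fW(x;\one,\tau)=z_0$. Also, $C_{u(x)}=2^{2\tau-1}C=Y((I+E)/2)$. So $Q=(I+E)/2$, which has trace $s$ and diagonal $\one/2$.

By \eqref{eq:grad}, the gradient of the concave function $h_\one$ at $\one/2$ is $(1-2\tau)\one$. Hence $\one/2$ maximizes $h_\one$ on $\Delta^\circ$. By \eqref{eq:h} with $c=1$, we have $\fW\le h_\one-(1-2\tau)s$ on $\Delta^\circ$, with equality at $\one/2$ because $\tr Q=s$. Thus $z\le\zW(\one,\tau)=z_0\le z$.

\item[\ref{thm:exact}.ii:] Here $q$ is not optimal, so $\zW(\one,t)>z_0$. Now apply Thm.~\ref{thm:scale}.\emph{i}.

\item[\ref{thm:exact}.iii:] We have $c_j(1+\sigma_j)\ge1\ge c_j(1-\sigma_j)$. So at $x=\one/2$, the augmented objective is $\phi_{s,0}(y)$, where $y$ has the entries
\[
y_j^\pm:=\tfrac12\bigl(c_j(1\pm\sigma_j)\pm\theta\bigr)\ge0,\qquad y_j^++y_j^-=c_j .
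\]
The choice $q_j^\pm:=y_j^\pm/c_j$ is feasible in \eqref{eq:phi} and has value $z_0$. Since $c_j(1-\sigma_j)$ is strictly decreasing in $\sigma_j$, we have $0<q_j^\pm<1$ whenever $\sigma_j$ is not the largest singular value. The partial derivative in such a coordinate is $\log c_j-1$. Two of these derivatives differ, so $q$ is not optimal, and $\phi_{s,0}(y)>z_0$.

For the complement, note that $C^{-1}=(I-E)(I-E^2)^{-(1-\tau)}$ has the same form as $C$. \qed
\end{itemize}

\paragraph{Verification of Table~\ref{tab}.}
Let $S$ consist of the first two indices of every block. Let $(x,X)$ be the average of the two integer points of $\mathcal P$ given by $S$ and $N\setminus S$. Then $x=\one/2$.

The function $u\mapsto G(u,t)-\frac12\one^\top u$ is convex and constant in the direction $\one$. It is invariant under the permutations that preserve $C$, and these act transitively on $N$. So it is minimized at $u=0$. Since $\lambda(C_0)=(\frac94,1,1,\frac14)$, we get
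\[
\Psi_t(\one/2)=G(0,t)-2k\log2~\ge~k\bigl(\phi_{2,t}(\tfrac94,1,1,\tfrac14)-\log4\bigr).
\]
By Thm.~\ref{thm:compare} and Lem.~\ref{lem:sandwich}, the cases $t=\frac12,0,1$ bound the first three objectives of the table from below, for all scalings. In \eqref{eq:phi}, use respectively
\[
q=(0.85,\,0.54,\,0.54,\,0.07),\qquad q=(1,\tfrac49,\tfrac49,\tfrac19),\qquad q=(\tfrac9{11},\tfrac{13}{22},\tfrac{13}{22},0).
\]
After subtracting $\log4+\log\frac54$, the values are $0.01093\ldots$, $\log\frac{81}{80}$ and $\log\frac{11}{10}$.

For BQP, the matrix $2\,C\circ X$ is a direct sum of $2k$ copies of $B:=\frac18\left(\begin{smallmatrix}9&1\\1&9\end{smallmatrix}\right)$, and $z=k\ldet B$. For $\Gamma:=\Diag(\gamma_1,\gamma_2)$,
\[
\det(\Gamma B\Gamma+I)=\gamma_1^2\gamma_2^2\det B+B_{11}(\gamma_1^2+\gamma_2^2)+1\ge2\gamma_1\gamma_2\bigl(\sqrt{\det B}+B_{11}\bigr).
\]
Hence $f_{\rm BQP}-z\ge2k\log\frac12\bigl(1+B_{11}/\sqrt{\det B}\bigr)$, where $B_{11}/\sqrt{\det B}=9/\sqrt{80}$. For the complement, the same calculation applies with $B=\frac1{18}\left(\begin{smallmatrix}29&11\\11&29\end{smallmatrix}\right)$, and the ratio is $29/\sqrt{720}$. \qed

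\paragraph{Verification of \eqref{eq:pivex}.}
By concavity and symmetry, $f_{\rm piv}$ is maximized at the only permutation-invariant point of $\mathcal P$. There $x=\frac23\one$, and $C\circ X=I+\frac13\one\one^\top$ has eigenvalues $2,1,1$. This gives $z_{\rm piv}=\frac23\log\frac{27}4$.

At the same point, $f_{\rm BQP}$ is symmetric and convex in $\log\Upsilon$ \cite{CFL}. So its infimum may be taken over $\Upsilon=\gamma\one$. With $y:=3\gamma^2$, its value is $\log\frac{(2y+1)(y+1)^2}{3y^2}$. This is least at $y=(1+\sqrt5)/2$, where it equals $\log(y^5/3)>1.307$. \qed

\begin{thebibliography}{99}
\bibitem{AOG} Anari, N., Oveis Gharan, S.: A generalization of permanent inequalities and applications in counting and optimization. In: STOC (2017)
\bibitem{BQP} Anstreicher, K.M.: Maximum-entropy sampling and the Boolean quadric polytope. J. Global Optim. 72, 603--618 (2018)
\bibitem{linx} Anstreicher, K.M.: Efficient solution of maximum-entropy sampling problems. Oper. Res. 68, 1826--1835 (2020)
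\bibitem{AFLW} Anstreicher, K.M., Fampa, M., Lee, J., Williams, J.: Using continuous nonlinear relaxations to solve constrained maximum-entropy sampling problems. Math. Program. 85, 221--240 (1999)
\bibitem{Bhatia} Bhatia, R.: Matrix Analysis. Springer (1997)
\bibitem{mix} Chen, Z., Fampa, M., Lambert, A., Lee, J.: Mixing convex-optimization bounds for maximum-entropy sampling. Math. Program. 188, 539--568 (2021)
\bibitem{CFL} Chen, Z., Fampa, M., Lee, J.: Generalized scaling for the constrained maximum-entropy sampling problem. arXiv:2302.04934 (2023); extended version, arXiv:2306.14661
\bibitem{Fact} Chen, Z., Fampa, M., Lee, J.: On computing with some convex relaxations for the maximum-entropy sampling problem. INFORMS J. Comput. 35, 368--385 (2023)
\bibitem{Edm} Edmonds, J.: Submodular functions, matroids, and certain polyhedra. In: Combinatorial Structures and Their Applications, pp. 69--87. Gordon and Breach (1970)
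\bibitem{FLbook} Fampa, M., Lee, J.: Maximum-Entropy Sampling: Algorithms and Application. Springer (2022)
\bibitem{KLQ} Ko, C.-W., Lee, J., Queyranne, M.: An exact algorithm for maximum entropy sampling. Oper. Res. 43, 684--691 (1995)
\bibitem{Lee} Lee, J.: Constrained maximum-entropy sampling. Oper. Res. 46, 655--664 (1998)
\bibitem{Li} Li, Y.: The augmented factorization bound for maximum-entropy sampling. In: IPCO (2025); arXiv:2410.10078
\bibitem{LX} Li, Y., Xie, W.: Best principal submatrix selection for the maximum entropy sampling problem: scalable algorithms and performance guarantees. Oper. Res. 72, 493--513 (2024)
\bibitem{Nik} Nikolov, A.: Randomized rounding for the largest simplex problem. In: STOC (2015)
\bibitem{PAFL} Ponte, G., Anstreicher, K., Fampa, M., Lee, J.: Extended-variable relaxations for the constrained generalized maximum-entropy sampling problem. arXiv:2605.03959 (2026)
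\bibitem{Rock} Rockafellar, R.T.: Convex Analysis. Princeton University Press (1970)
\bibitem{SKK} Shen, L., K{\i}l{\i}n\c{c}-Karzan, F.: From majorization to scaling: advancing convex relaxations of maximum entropy sampling problem. arXiv:2604.10363 (2026)
\bibitem{SW} Shewry, M.C., Wynn, H.P.: Maximum entropy sampling. J. Appl. Stat. 14, 165--170 (1987)
\bibitem{SV} Straszak, D., Vishnoi, N.K.: Real stable polynomials and matroids: optimization and counting. In: STOC (2017)
\end{thebibliography}
\end{document}
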